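\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ls}{\lambda^*}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\begin{frontmatter}

\title{The mass of super-Brownian motion upon exiting balls:\\
a short proof with an explicit rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hesse and Kyprianou showed that the mass with which a super-Brownian motion
leaves a ball, viewed as a function of the radius, is a time-inhomogeneous
continuous-state branching process. They also showed that its branching
mechanism solves a first-order PDE and converges to the mechanism of a
one-dimensional first passage problem. We give a short proof of these results
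in full generality. The mechanism is defined as a boundary derivative, its root
is found by the maximum principle, and its limit is obtained by integrating the
PDE over a rectangle. The last step also gives an error bound of order $1/r$ at
radius $r$.
\end{abstract}

\begin{keyword}
Super-Brownian motion \sep exit measures \sep continuous-state branching
processes \sep compact support condition
\MSC[2020] 60J68 \sep 60J80
\end{keyword}

\end{frontmatter}

\section{Introduction and main results}

Let $X$ be a super-Brownian motion in $\mathbb{R}^d$, $d\geq1$, whose branching
mechanism is
\[
\psi(\lambda)=-\alpha\lambda+\beta\lambda^2
+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\,\Pi({\rm d}x),\qquad\lambda\geq0.
\]
Here $\alpha\in\mathbb{R}$, $\beta\geq0$, $\int(x\wedge x^2)\Pi({\rm d}x)<\infty$
and $\psi(\infty)=\infty$. The function $\psi$ is convex, smooth on
$(0,\infty)$ and locally Lipschitz on $[0,\infty)$. Its largest root $\ls$ is
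zero in the (sub)critical case $\alpha\leq0$ and positive in the supercritical
case $\alpha>0$. In either case $\psi$ has no roots other than $0$ and $\ls$, and
\begin{equation}\label{sign}
(\lambda-\ls)\,\psi(\lambda)\geq0,\qquad\lambda\geq0.
\end{equation}
We write $\mathbf{P}_\mu$ for the law of $X$ started from a finite measure $\mu$
of compact support, $\|\mu\|$ for the total mass of $\mu$, and
$\la f,\mu\ra=\int f\dd\mu$.

Let $D$ be an open ball or, if $d=1$, a half-line $(-\infty,s)$, and let $X$
start in $\overline D$. Dynkin's exit measure $X_D$ records the mass of $X$
stopped on reaching $\p D$. It is the increasing limit, as $t\to\infty$, of the
mass stopped before time $t$, and it may be infinite. For a function $f\geq0$ on
$\p D$, put
\[
V_Df(x)=-\log\mathbf{E}_{\delta_x}[e^{-\la f,X_D\ra}],\qquad x\in\overline D,
\]
so that $V_Df=f$ on $\p D$ and $V_Df$ increases with $f$. Apart from invariance
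under isometries of $\mathbb{R}^d$, we use three standard properties of exit
measures; see \cite{Dyn}, \cite[Section 1.1]{DK} and \cite[Section 3]{KLMR}.
In them, $f$ is bounded and continuous.
\begin{itemize}
\item[(E1)] Let $B\subset D$ be two such sets, let $\mu$ be carried by
$\overline B$, and let $\mathcal{F}_B=\sigma(X_{B'}:B'\subset B)$. Then
\[
\mathbf{E}_\mu[e^{-\la f,X_D\ra}]=e^{-\la V_Df,\mu\ra},\qquad
\mathbf{E}_\mu[e^{-\la f,X_D\ra}\mid\mathcal{F}_B]=e^{-\la V_Df,X_B\ra}.
\]
In particular $V_Df=V_B(V_Df)$ on $\overline B$.
\item[(E2)] If $D$ is a ball and $T$ is the exit time from $D$ of a Brownian
motion $(\xi,\mathbb{P}_x)$, then $v=V_Df$ is a non-negative solution of
\[
v(x)=\mathbb{E}_x[f(\xi_T)]-\mathbb{E}_x\int_0^T\psi(v(\xi_t))\dd t.
\]
\item[(E3)] If $d=1$ and $s>0$, then
$X_{(-L,s)}(\{s\})\uparrow X_{(-\infty,s)}(\{s\})$ as $L\uparrow\infty$ along
the integers, $\mathbf{P}_{\delta_0}$-a.s.
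\end{itemize}
The first two describe the model, as they do in \cite{HK}. To see the third,
count only the mass stopped before time $t$. The discrepancy then decreases in
$L$ and has mean at most $e^{|\alpha|t}\,\mathbb{P}_0(\inf_{[0,t]}\xi\leq-L)$,
and the increasing limits in $t$ and $L$ commute.

Let $D_s$ be the open ball of radius $s$ about the origin and let
$Z_s=\|X_{D_s}\|$. Denote by $P_{a,r}$ the law of $(Z_s,s\geq r)$ when $X$
starts with mass $a$ on $\p D_r$, and put $P_r=P_{1,r}$. By symmetry we may
define
\[
u(r,s,\theta)=V_{D_s}\theta(x),\qquad\|x\|=r\leq s,\quad\theta>0.
\]
We set $e^{-\infty}=0$, and functions of $\theta$ are extended to $\theta=0$ by
their right limits. Thus $E_r[e^{-\theta Z_s}]$ stands for $P_r(Z_s<\infty)$ when
$\theta=0$. A \emph{branching mechanism} is a function of the form
\begin{equation}\label{LK}
F(\theta)=-q+c\theta+b\theta^2
+\int_{(0,\infty)}\big(e^{-\theta x}-1+\theta x\mathbf{1}_{(x<1)}\big)\Lambda({\rm d}x),
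\end{equation}
with $q,b\geq0$, $c\in\mathbb{R}$ and $\int(1\wedge x^2)\Lambda({\rm d}x)<\infty$.
The standard continuous-state branching process (CSBP) with mechanism $F$ is the
time-homogeneous Markov process on $[0,\infty]$ whose Laplace transform at time
$t$, given initial mass $a$, is $e^{-aw(t)}$, where $w'=-F(w)$ and
$w(0)=\theta>0$.

The four statements below are due to Hesse and Kyprianou \cite{HK}, and carry
the same numbers as in the arXiv version of their paper. We have added the
smoothness of $\Psi$ and the two error bounds.

\begin{theo}\label{thm-char}
(i) For $r>0$, the process $(Z_s,s\geq r)$ is a time-inhomogeneous CSBP. That
is, it has a c\`adl\`ag modification which is a strong Markov process on
$[0,\infty]$, and
\[
E_{a+a',r}[e^{-\theta Z_s}]=E_{a,r}[e^{-\theta Z_s}]\,E_{a',r}[e^{-\theta Z_s}],
\qquad a,a'>0,\ \theta\geq0,\ s\geq r.
\]
(ii) We have $E_{a,r}[e^{-\theta Z_s}]=e^{-au(r,s,\theta)}$, and there are
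branching mechanisms $\Psi(r,\cdot)$, $r>0$, such that
\begin{equation}\label{backward}
u(r,s,\theta)=\theta-\int_r^s\Psi(z,u(z,s,\theta))\dd z,
\qquad0<r\leq s,\ \theta\geq0.
\end{equation}
(iii) The function $\Psi$ is smooth on $(0,\infty)^2$, where it solves
\begin{equation}\label{pde}
\frac{\p}{\p r}\Psi(r,\theta)+\frac12\frac{\p}{\p\theta}\Psi^2(r,\theta)
+\frac{d-1}{r}\Psi(r,\theta)=2\psi(\theta).
\end{equation}
Moreover $\Psi(r,\ls)=0$ for every $r>0$.
\end{theo}

As the radius grows, the mechanism moves away from zero on each side of its
root.

\begin{prop}\label{prop-mono}
The function $r\mapsto\Psi(r,\theta)$ is non-decreasing if $\theta\geq\ls$, and
non-increasing if $0\leq\theta\leq\ls$.
\end{prop}

Its limit turns out to be the non-decreasing function
\begin{equation}\label{limit}
\Psi_\infty(\theta)=2\operatorname{sgn}(\theta-\ls)
\sqrt{\int_{\ls}^\theta\psi(\lambda)\dd\lambda},\qquad\theta\geq0.
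\end{equation}
The sign is written as $\operatorname{sgn}\psi(\theta)$ in \cite{HK}. The two
formulae differ only at $\theta=0$ in the supercritical case, where
\eqref{limit} gives the negative value obtained in \cite[Proposition 9]{HK}.

\begin{theo}\label{thm-limit}
(i) The function $\Psi_\infty$ is a branching mechanism, and
\begin{equation}\label{rate}
|\Psi(r,\theta)-\Psi_\infty(\theta)|\leq\frac{2d}{r}\,|\theta-\ls|,
\qquad r>0,\ \theta\geq0.
\end{equation}
Hence $\Psi(r,\cdot)\to\Psi_\infty$ as $r\to\infty$, uniformly on bounded subsets
of $[0,\infty)$.\\
(ii) Let $(Z^\infty,P^\infty)$ be the standard CSBP with mechanism $\Psi_\infty$
and initial mass $1$. It has the same law as $(\|X_{(-\infty,s)}\|,s\geq0)$ for
the one-dimensional super-Brownian motion with mechanism $\psi$ started from
$\delta_0$. In every dimension, for $r,s>0$ and $\theta\geq0$,
\begin{equation}\label{rate2}
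\big|\log E_r[e^{-\theta Z_{r+s}}]-\log E^\infty[e^{-\theta Z^\infty_s}]\big|
\leq2d\,|\theta-\ls|\log(1+s/r).
\end{equation}
Hence $E_r[e^{-\theta Z_{r+s}}]\to E^\infty[e^{-\theta Z_s^\infty}]$ as
$r\to\infty$.
\end{theo}

The order $1/r$ in \eqref{rate} cannot be improved: if $d=3$ and
$\psi(\lambda)=\lambda/2$, then $\Psi(r,\theta)=\theta(\coth r-1/r)$ and
$\Psi_\infty(\theta)=\theta$.

Sheu \cite{Sheu94,Sheu97} proved that $Z$ can reach zero, or equivalently that
the range of $X$ can be compact, exactly when
\begin{equation}\label{sheu}
\int^\infty\Big(\int_{\ls}^\lambda\psi(\theta)\dd\theta\Big)^{-1/2}\dd\lambda<\infty.
\end{equation}
Grey's condition \cite{Grey} for a standard CSBP with mechanism $F$ to be able
to reach zero is $\int^\infty{\rm d}\lambda/F(\lambda)<\infty$. So
\eqref{limit} and Theorem \ref{thm-limit} give the following.

\begin{cor}
Condition \eqref{sheu} is Grey's condition for $Z^\infty$.
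\end{cor}

Let us compare our proof with that of \cite{HK}, the only earlier one we know.
There, the existence of $\Psi$ rests on a time-dependent adaptation of a theorem
of Silverstein \cite{Sil}. Its root is found from two martingales, space-time
exit measures and the local extinction dichotomy of \cite{EK}. The radial
differential equation is derived by excursion theory, the limits are taken by
convex analysis and subsequence arguments, and the half-line statement is
obtained by adapting \cite[Theorem 3.1]{KLMR}. We need none of these steps.
We define $\Psi(s,\theta)$ as the outward derivative of $V_{D_s}\theta$ on
$\p D_s$. The root and all a priori bounds then come from the subharmonicity of
$(V_{D_s}\theta-\ls)^2$, and the limit comes from the single identity
\eqref{identity}. No uniqueness theorem for (E2) is used.

Several ingredients are not new. We keep from \cite{HK} the use of the chain
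rule to obtain \eqref{pde}, and the comparison of tangent balls behind
Proposition \ref{prop-mono}. Treating a boundary derivative as a function of the
size of the domain is the method of invariant imbedding; see Meyer \cite{Mey}.
The squared distance to a root is a familiar device for semilinear equations.
Lee \cite{Lee} uses it in deriving expansions to order $1/r$ for a Neumann
problem on large balls with a strictly increasing nonlinearity. Lemma
\ref{lem-LK} is classical in substance, cf.\ \cite{Sil}, and so is the energy
argument on the half-line. For stable branching, that argument and the Feller
regularisation of the exit mass both appear in Hong, Yang and Zhang \cite{HYZ}.

Section \ref{sec-char} contains the proof of Theorem \ref{thm-char}. Proposition
\ref{prop-mono} and Theorem \ref{thm-limit} are proved in Section
\ref{sec-limit}.

\section{The mechanism as a boundary derivative - Proof of Theorem
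\ref{thm-char}}\label{sec-char}

\subsection{The radial equation}

Let $D$ be a ball. We recall a classical fact about the Green potential
$Gg(x)=\mathbb{E}_x\int_0^Tg(\xi_t)\dd t$ of a bounded Borel function $g$; see
\cite[Lemmas 4.1 and 4.2]{GT}. It belongs to $C^1(D)\cap C(\overline D)$ and
vanishes on $\p D$. If $g$ is also locally Lipschitz, then $Gg\in C^2(D)$ and
$\frac12\Delta Gg=-g$.

The function $v=V_Df$ in (E2) is bounded, because $\psi$ is bounded below and
$\sup_x\mathbb{E}_xT<\infty$. Two applications of the above fact to $g=\psi(v)$
therefore give
\begin{equation}\label{elliptic}
v\in C^2(D)\cap C(\overline D),\qquad\tfrac12\Delta v=\psi(v)\ \text{ in }D.
\end{equation}
Let $m(\theta)$ be the maximum of $|\psi|$ over the closed interval with
endpoints $\theta$ and $\ls$. It is locally bounded on $[0,\infty)$ and tends to
$0$ as $\theta\to\ls$.

\begin{lem}\label{lem-radial}
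Fix $s,\theta>0$ and let $y(r)=u(r,s,\theta)$. On $(0,s]$, the function $y$ is
strictly positive and $C^2$, and
\begin{equation}\label{ode}
y''+\frac{d-1}{r}\,y'=2\psi(y).
\end{equation}
It takes its values between $\theta$ and $\ls$, and it satisfies
$(\theta-\ls)y'(r)\geq0$ and $|y'(r)|\leq2r\,m(\theta)$.
\end{lem}

\begin{proof}
Let $v=V_{D_s}\theta$. By \eqref{elliptic} and \eqref{sign},
\begin{equation}\label{subharmonic}
\tfrac12\Delta(v-\ls)^2=\|\nabla v\|^2+2(v-\ls)\psi(v)\geq0.
\end{equation}
The maximum principle on the balls $D_r$, $r\leq s$, shows that $|y-\ls|$ is
non-decreasing. In particular $y-\ls$ cannot change sign. Hence $y$ stays between
$\ls$ and $y(s)=\theta$, and $(\theta-\ls)y'\geq0$.

Integrating \eqref{elliptic} over $D_r$ gives
\[
y'(r)=2r^{1-d}\int_0^r\psi(y(z))\,z^{d-1}\dd z.
\]
This yields the bound on $y'$, the regularity up to $r=s$, and \eqref{ode}.
Finally, if $y(r)=0$ for some $r\in(0,s)$, then $y'(r)=0$ since $y\geq0$.
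Uniqueness for the initial value problem for \eqref{ode} would then force
$y(s)=0$, which is false.
\end{proof}

We now \emph{define}
\begin{equation}\label{def}
\Psi(s,\theta)=\lim_{h\downarrow0}\frac{\theta-u(s-h,s,\theta)}{h},
\qquad s,\theta>0.
\end{equation}
By Lemma \ref{lem-radial} the limit exists, and
\begin{gather}
(\theta-\ls)\Psi(s,\theta)\geq0,\qquad|\Psi(s,\theta)|\leq2s\,m(\theta),
\label{bounds}\\
|u(r,s,\theta)-\theta|\leq(s^2-r^2)\,m(\theta).\label{small}
\end{gather}

\subsection{Proof of Theorem \ref{thm-char} (i) and (ii)}

\begin{proof}[Proof of Theorem \ref{thm-char} (i)]
The measure $X_{D_z}$ is carried by $\p D_z$, where $V_{D_s}\theta$ is constant.
So (E1) gives, for $r\leq z\leq s$ and $\mu$ of mass $a$ on $\p D_r$,
\begin{equation}\label{laplace}
\mathbf{E}_\mu[e^{-\theta Z_s}]=e^{-au(r,s,\theta)},\qquad
\mathbf{E}_\mu[e^{-\theta Z_s}\mid\mathcal{F}_{D_z}]=e^{-u(z,s,\theta)Z_z}.
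\end{equation}
These are the branching and Markov properties, with $0$ and $\infty$ absorbing.
They also give
\begin{equation}\label{comp}
u(r,s,\theta)=u(r,z,u(z,s,\theta)).
\end{equation}

The function $u(r,s,\cdot)$ is non-negative, non-decreasing and concave, so
$0\leq\p_\theta u\leq u/\theta\leq1\vee(\ls/\theta)$. With \eqref{comp} and
\eqref{small}, this shows that $u$ is locally Lipschitz in $s$, uniformly in $r$.
It is locally Lipschitz in $r$ by Lemma \ref{lem-radial}, and hence jointly
continuous in $(r,s)$.

Consider the process $(s,Z_s)$ on $S=[r,\infty)\times[0,\infty]$. The functions
$\phi(s)$ and $\phi(s)e^{-\theta a}$, with $\phi\in C_0[r,\infty)$ and
$\theta>0$, span a dense subspace of $C_0(S)$ by the Stone--Weierstrass theorem.
The transition operator at time $t$ sends them to $\phi(s+t)$ and
$\phi(s+t)e^{-au(s,s+t,\theta)}$. Since $u$ is continuous and strictly positive,
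these images lie in $C_0(S)$, and they converge pointwise to the original
functions as $t\downarrow0$. The semigroup is therefore Feller. A Feller process
has a c\`adl\`ag modification, and this modification is strong Markov
\cite[Sections III.2 and III.3]{RY}.
\end{proof}

To see that $\Psi(s,\cdot)$ has the form \eqref{LK}, let $\mathcal{C}$ be the
convex cone of smooth functions $F$ on $(0,\infty)$ with $(-1)^kF^{(k)}\geq0$ for
all $k\geq2$. It contains all affine functions and all Laplace transforms.

\begin{lem}\label{lem-LK}
(i) A finite pointwise limit of functions in $\mathcal{C}$ belongs to
$\mathcal{C}$.\\
(ii) If $F\in\mathcal{C}$ and $-\infty<F(0+)\leq0$, then $F$ is a branching
mechanism.
\end{lem}

\begin{proof}
(i) The functions are convex, so they converge locally uniformly, and the
inequalities $(-1)^kF^{(k)}\geq0$ pass to the limit as distributions. Every
derivative of the limit of order at least two is thus a measure, and so the
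limit is smooth.

(ii) By Bernstein's theorem, the completely monotone function $F''$ is the
Laplace transform of a measure on $[0,\infty)$, say
$F''(\theta)=2b+\int_{(0,\infty)}e^{-\theta x}x^2\Lambda({\rm d}x)$. Taylor's
formula gives
\[
b+\int_{(0,\infty)}\big(1-(1+x)e^{-x}\big)\Lambda({\rm d}x)
=\int_0^1\theta F''(\theta)\dd\theta=F(0+)-F(1)+F'(1)<\infty,
\]
so $\int(1\wedge x^2)\Lambda({\rm d}x)<\infty$. The last two terms of \eqref{LK}
now have second derivative $F''$. They therefore differ from $F$ by an affine
function $-q+c\theta$, and $-q=F(0+)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-char} (ii)]
The formula for the Laplace transform is in \eqref{laplace}. It gives
\[
-u(r,s,\theta)=\lim_{a\downarrow0}a^{-1}\big(E_{a,r}[e^{-\theta Z_s}]-1\big),
\]
so $-u(r,s,\cdot)\in\mathcal{C}$ by Lemma \ref{lem-LK} (i). The same lemma and
\eqref{def} then give $\Psi(s,\cdot)\in\mathcal{C}$. This convex function has a
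finite limit at $0$ by the second part of \eqref{bounds}, and that limit is zero
if $\ls=0$. If $\ls>0$, the limit is non-positive by the first part. By Lemma
\ref{lem-LK} (ii), $\Psi(s,\cdot)$ is a branching mechanism.

Now take the left derivative of \eqref{comp} in $r$ at $r=z$. By \eqref{def},
\begin{equation}\label{flow}
\frac{\p}{\p z}u(z,s,\theta)=\Psi(z,u(z,s,\theta)),\qquad0<z\leq s,\ \theta>0.
\end{equation}
Integration gives \eqref{backward} for $\theta>0$. The case $\theta=0$ follows by
dominated convergence, since \eqref{flow} is bounded by $2s\,m(\theta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-char} (iii)}

The equality $\Psi(r,\ls)=0$ is immediate from \eqref{bounds}.

For fixed $s$, the positive function $u(\cdot,s,\theta)$ solves \eqref{ode}, an
equation with smooth coefficients on $\{r>0,\,y>0\}$. Its value $\theta$ and its
derivative $\Psi(s,\theta)$ at $r=s$ are smooth in $\theta$. By smooth dependence
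on initial data, $u(\cdot,s,\cdot)$ is smooth on $(0,s)\times(0,\infty)$.

Fix $r_0,\theta_0>0$. By \eqref{small} we can choose $s>r_0$ with
\[
u(r_0,s,\theta_0/2)<\theta_0<u(r_0,s,2\theta_0).
\]
Then $u(r_0,s,\theta_1)=\theta_0$ for some $\theta_1>0$. Also $u(r_0,s,\cdot)$ is
not constant, so $P_{r_0}(0<Z_s<\infty)>0$ and
\[
\p_\theta u(r_0,s,\theta_1)
=e^{\theta_0}E_{r_0}[Z_se^{-\theta_1Z_s};Z_s<\infty]>0.
\]
Thus $(r,\theta)\mapsto(r,u(r,s,\theta))$ is a diffeomorphism from a
neighbourhood of $(r_0,\theta_1)$ onto one of $(r_0,\theta_0)$. By \eqref{flow},
$\Psi$ is smooth near $(r_0,\theta_0)$. For $y=u(\cdot,s,\theta_1)$ we have
$y'=\Psi(r,y)$, and hence $y''=(\p_r\Psi+\Psi\,\p_\theta\Psi)(r,y)$. Substituting
in \eqref{ode} at $r=r_0$ gives \eqref{pde} at $(r_0,\theta_0)$.\qed

\section{Large radii - Proof of Proposition \ref{prop-mono} and Theorem
\ref{thm-limit}}\label{sec-limit}

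All the inequalities to be proved extend to $\theta=0$ by continuity, so we take
$\theta>0$ throughout.

\subsection{Tangent balls - Proof of Proposition \ref{prop-mono}}

Let $0<h<r<s$ and let $e$ be a unit vector. The ball $B=D_r+(s-r)e$ lies in
$D_s$, and the point $x=(s-h)e$ is at distance $r-h$ from its centre. If
$\theta\geq\ls$, then $V_{D_s}\theta\leq\theta$ by Lemma \ref{lem-radial}, and
(E1) gives
\[
u(s-h,s,\theta)=V_B(V_{D_s}\theta)(x)\leq V_B\theta(x)=u(r-h,r,\theta).
\]
By \eqref{def}, $\Psi(s,\theta)\geq\Psi(r,\theta)$. If $\theta\leq\ls$, then
$V_{D_s}\theta\geq\theta$ and both inequalities are reversed.\qed

\subsection{Integrating the PDE - Proof of Theorem \ref{thm-limit} (i)}

Put $g(z,\lambda)=\Psi_\infty^2(\lambda)-\Psi^2(z,\lambda)$. By Proposition
\ref{prop-mono} and the sign of $\Psi$ in \eqref{bounds}, $g$ is non-increasing
in $z$. Since $(\Psi_\infty^2)'=4\psi$, equation \eqref{pde} can be written as
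\[
\frac{\p}{\p z}\big(z^{d-1}\Psi(z,\lambda)\big)
=\frac12z^{d-1}\frac{\p}{\p\lambda}g(z,\lambda).
\]
Integrate in $z$ from $0$ to $r$, and in $\lambda$ from $\ls$ to $\theta$. The
bound $|\Psi(z,\lambda)|\leq2z\,m(\lambda)$ shows that the boundary terms vanish
uniformly as $z\to0$ and as $\lambda\to\ls$. We are left with
\begin{equation}\label{identity}
r^{d-1}\int_{\ls}^\theta\Psi(r,\lambda)\dd\lambda
=\frac12\int_0^rz^{d-1}g(z,\theta)\dd z.
\end{equation}

The left-hand side is non-negative by \eqref{bounds}. If $g(\cdot,\theta)$ were
negative anywhere, monotonicity would send the right-hand side to $-\infty$ as
$r\to\infty$. Hence $g\geq0$, that is, $|\Psi|\leq|\Psi_\infty|$.

As $|\Psi_\infty(\lambda)|\leq|\Psi_\infty(\theta)|$ for $\lambda$ between $\ls$
and $\theta$, the left-hand side of \eqref{identity} is at most
$r^{d-1}|\theta-\ls|\,|\Psi_\infty(\theta)|$. By monotonicity, the right-hand
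side is at least $r^dg(r,\theta)/(2d)$. Since $\Psi$ and $\Psi_\infty$ never have
opposite signs, we conclude that
\[
|\Psi_\infty(\theta)|\,|\Psi_\infty(\theta)-\Psi(r,\theta)|
\leq g(r,\theta)\leq\frac{2d}{r}\,|\theta-\ls|\,|\Psi_\infty(\theta)|.
\]
This is \eqref{rate} for $\theta\neq\ls$, and both sides of \eqref{rate} vanish
at $\theta=\ls$. Finally $\Psi_\infty(0)\leq0$, so $\Psi_\infty$ is a branching
mechanism by Lemma \ref{lem-LK}.\qed

\subsection{The half-line - Proof of Theorem \ref{thm-limit} (ii)}

For the one-dimensional process, let $Y_s=\|X_{(-\infty,s)}\|$ and
\[
w(t)=-\log\mathbf{E}_{\delta_0}[e^{-\theta Y_t}]=V_{(-\infty,0)}\theta(-t),
\qquad t\geq0.
\]
By (E1) and translation invariance,
\[
\mathbf{E}_{\delta_0}[e^{-\theta Y_{s+t}}\mid\mathcal{F}_{(-\infty,s)}]
=e^{-w(t)Y_s}.
\]
To identify $Y$ with $Z^\infty$ it is therefore enough to show that
$w'=-\Psi_\infty(w)$. Given $w(0)=\theta$, this equation has at most one
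solution, because $\Psi_\infty$ is non-decreasing.

By (E3) and Lemma \ref{lem-radial}, applied to the one-dimensional balls
$(-L,t)$, we have $0\leq w\leq\theta\vee\ls$. By (E1) and \eqref{elliptic},
applied to $(-L,0)$, the function $w$ is continuous on $[0,\infty)$ and solves
$w''=2\psi(w)$. As in \eqref{subharmonic}, $(w-\ls)^2$ is convex. Being bounded,
it is non-increasing, so $w$ moves monotonically from $\theta$ towards $\ls$.
Its limit $\ell$ satisfies $\psi(\ell)=0$, since $w''\to2\psi(\ell)$ and $w$ is
bounded. As $\ell$ lies between $\theta>0$ and $\ls$, we get $\ell=\ls$.

The energy $(w')^2-\Psi_\infty^2(w)$ has derivative zero. Its constant value is
$\lim_{t\to\infty}w'(t)^2$, which is zero because $w$ is bounded. Since $w$ moves
towards $\ls$, it follows that $w'=-\Psi_\infty(w)$, as required.

It remains to prove \eqref{rate2}. Return to dimension $d$ and put
$y(t)=u(r+s-t,r+s,\theta)$ for $0\leq t\leq s$. Then $y(0)=w(0)$ and, by
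\eqref{flow},
\[
(y-w)'=-\big(\Psi_\infty(y)-\Psi_\infty(w)\big)
+\big(\Psi_\infty(y)-\Psi(r+s-t,y)\big).
\]
The first term cannot increase $|y-w|$, because $\Psi_\infty$ is non-decreasing.
By \eqref{rate} and Lemma \ref{lem-radial}, the second has modulus at most
$2d|\theta-\ls|/(r+s-t)$. Therefore
\[
|u(r,r+s,\theta)-w(s)|\leq\int_0^s\frac{2d\,|\theta-\ls|}{r+s-t}\dd t
=2d\,|\theta-\ls|\log(1+s/r),
\]
which is \eqref{rate2}.\qed

\end{document}
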